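\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Resolution limits for the electrostatic reading of a polymer in an artificial nanopore}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sensor in the wall of a nanopore responds to many charges of a translocating polymer at once, and the simulations of Lansac, Maiti and Glaser could not tell these charges apart. We determine how much signal averaging is needed to identify all of them, in a linear electrostatic model where the charges take finitely many values. Let $\lambda$ be the pore radius divided by the charge spacing. With a ring sensor, any linear filter followed by a threshold needs a number of passes exponential in $\lambda$. We construct a sequential decoder that reads every sequence of length $N$ from $e^{O(\sqrt\lambda)}\ln N$ passes at controlled speed. It tolerates non-Gaussian counterion noise and positional fluctuations of $\lambda^{3/4}$ spacings. For a rigid chain no method improves the order of the exponent. For a straight chain we determine its coefficient within a factor $1.5$ for two or four equally spaced charge values, and asymptotically exactly for many values. If the chain is a suitable helix of fixed radius and the sensor resolves the azimuth, the exponent falls to order $(\lambda\ln\lambda)^{1/3}$, which no rigid conformation can improve. We also give a decoder for a chain that drifts and diffuses freely. All results are analytical.
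\end{abstract}

\section{Introduction}

In 1996, single polynucleotides were detected as they crossed a protein channel \citep{kasianowicz}. This raised the prospect of reading a chain directly from its electric field, with a transistor built into a synthetic pore. \citet{lansac} tested the idea by coarse-grained molecular dynamics. The potential averaged over four points of the wall showed a clear spike for each passing counterion, but did not separate the ions of the chain. They attributed this to the close spacing of those ions, to the fluctuations of the chain and to the counterion traffic. They left open whether processing of the signal could succeed.

Since then, transistors have detected translocating DNA \citep{xie}, and detailed device models have been solved numerically \citep{gracheva06,verhulst,sajeer}. Nucleotide resolution has been examined in this way for chains without conformational disorder \citep{gracheva11}. Ratchets have been proposed to control the motion \citep{polonsky,ohkubo}, and one molecule can now be scanned repeatedly at a set speed \citep{leitao}. Information-theoretic work has concentrated on ionic current, with a response that depends on a fixed number of bases \citep{mao,mcbain}. We know of no result that gives the least precision at which wall sensors can read a sequence, as a function of the size of the pore.

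The closest mathematical work lies in other fields. Standard super-resolution theory requires sparse or well-separated sources \citep{candes,demanet}. Dense binary sources were treated by \citet{sarangi} for a first-order autoregressive blur. In data transmission, decision feedback subtracts the symbols already read \citep{price,salz}, and Salz's formula gives its mean square error when the earlier decisions are correct. \citet{borwein} showed that a nonzero polynomial with coefficients $0,\pm1$ reaches modulus $e^{-C/\theta}$ on an arc of length $\theta$ of the unit circle. Either of the last two results points to a square-root exponent for a rigid chain and a ring sensor, and we build on both ideas.

Here we prove such a law with an explicit decoder, valid for every sequence and in the presence of the three effects identified by Lansac et al. We then show that the square root is not the final limit. The azimuthal variation of the potential, which is lost when sensors are averaged, lowers it to a cube root. A lower bound for arbitrary rigid conformations matches both laws.

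Section 2 defines the sensor, the chain and the decoder. Section 3 contains the bounds and their proofs. Section 4 discusses their scope and the remaining questions.

\section{Methodology}

\subsection{Sensor response}

The pore is an infinite cylinder of radius $R$. The axial spacing $b$ of the charges is the unit of length, so that $R=\lambda\ge1$. As the chain moves, the sensor records a function $Y(\varphi,z)$ of the azimuth and of its own nominal position $z$ along the chain. We use
\[
\hat Y_n(k)=\int\frac{d\varphi}{2\pi}\,dz\;Ye^{-in\varphi-ikz},\qquad
\langle w,Y\rangle=\int\frac{d\varphi}{2\pi}\,dz\;wY
=\sum_n\int\frac{dk}{2\pi}\,\overline{\hat w_n}\,\hat Y_n ,
\]
and $\|w\|^2=\langle w,w\rangle$. The sensor retains the harmonics $|n|\le\nu$. The case $\nu=0$ is a \emph{ring sensor}, and $\nu=\infty$ gives the entire wall signal.

Separation of variables shows that a unit charge at $(r,\varphi',z')$ produces the signal
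\begin{equation}
\hat u_n(k)=Z_n(x)\,\frac{I_n(|k|r)}{I_n(x)}\,e^{-in\varphi'-ikz'},
\qquad x=\lambda|k|. \label{green}
\end{equation}
Here $I_n$ and $K_n$ denote modified Bessel functions, and $Z_n=Z_{-n}$ describes the wall. For the bare Coulomb potential, $Z_n=2I_nK_n$. For permittivities $\epsilon$ inside and $\epsilon'$ outside, $Z_n=2/(\epsilon y_I+\epsilon'y_K)$, with $y_I=xI_n'/I_n$ and $y_K=-xK_n'/K_n$. For the normalized image charge on a metallic gate, $Z_n=1$.

For $n\ge0$ we have $y_I=n+xI_{n+1}/I_n$. The bounds $x/(n+1+\sqrt{x^2+(n+1)^2})\le I_{n+1}/I_n\le1$ \citep{amos} give $\max(n,x-1)\le y_I\le n+x$. Integration then yields, for $0<t\le1$,
\begin{equation}
t^{|n|}e^{-x}\le\frac{I_n(tx)}{I_n(x)}\le
\min\left(t^{|n|},\;t^{-1}e^{-(1-t)x}\right). \label{bessel}
\end{equation}
We also use the standard facts $n\le y_K\le n+x+\frac12$, $I_nK_n=1/(y_I+y_K)$ and $I_0K_0=O(1+\ln_+x^{-1})$. They show that all three walls satisfy
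\begin{equation}
\frac{Z_*}{1+|n|+x}\le Z_n(x)\le Z^*(1+\ln_+x^{-1}) \label{wall}
\end{equation}
with positive constants $Z_*,Z^*$. For the Coulomb potential and the gate one can take $Z_*=1$.

\subsection{Parametrization of the chain and the noise}

Site $j=1,\dots,N$ carries an unknown charge $q_j$ from a known set of $M\ge2$ values. The smallest gap between these values is the unit of charge, and their range is $B\ge1$. To \emph{read} the chain is to find every $q_j$. With the values $0$ and $1$, this includes locating and counting identical ions.

At each instant, site $j$ is at $(r_j,\varphi_j+\alpha_j,j+\xi_j)$, where the nominal azimuth $\varphi_j$ is known. The three fluctuating coordinates of one site are independent. Their laws are known and do not depend on the site, the time or the sequence. The axial displacement $\xi_j$ is a centered Gaussian of variance $\sigma^2$. The radius satisfies $r_j\le\lambda/2$, and $r_j\ge\rho$ with probability at least $1/2$. Correlations between different sites and times are allowed. We put
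\[
\gamma=\ln(\lambda/\rho)\ge\ln2,\qquad
\chi=\min_{|n|\le\nu}\left|\mathbb E\,e^{-in\alpha_j}\right| .
\]
For a ring sensor the azimuths play no role, $\chi=1$, and $\nu\gamma$ means zero even if $\rho=0$.

The mean counterion signal is assumed known and independent of the sequence, and is subtracted. The mean record is then
\begin{equation}
\mathbb E\,\hat Y_n(k)=H_n(k)\sum_jq_je^{-in\varphi_j-ikj},\qquad
H_n=Z_n\frac{\mathbb E\,I_n(|k|r)}{I_n(x)}\;\mathbb E\,e^{-in\alpha}\;e^{-\sigma^2k^2/2}.
\label{mean}
\end{equation}
Equations (\ref{bessel}) and (\ref{wall}), with $1+y\le e^y$, give
\begin{equation}
|H_n(k)|\ge\tfrac12Z_*\chi\,e^{-\nu(\gamma+1)-2\lambda|k|-\sigma^2k^2/2}
\qquad(|n|\le\nu). \label{Hlow}
\end{equation}

The experiment consists of $P$ independent passes. We require of the total noise only that
\begin{equation}
\operatorname{Var}\langle w,Y\rangle\le\eta^2\|w\|^2\quad\text{for every }w. \label{noise}
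\end{equation}
This holds whenever the absolute covariance, integrated over one argument, is at most $\eta^2$. It thus covers amplifier noise, counterion spikes and conformational noise with finite correlation times. The noise may be non-Gaussian and may depend on the sequence.

The lower bounds concern a \emph{rigid} chain, which has the same known shape in every pass, and white Gaussian noise with equality in (\ref{noise}). The \emph{reference system} is a rigid straight chain on the axis, with a ring sensor and this noise. Its response $H(k)=Z_0(x)/I_0(x)$ satisfies, for every $\varepsilon>0$,
\begin{equation}
\frac{Z_*e^{-x}}{1+x}\le H\le C_\varepsilon(1+\ln_+x^{-1})\,e^{-(1-\varepsilon)x}. \label{Href}
\end{equation}
Unless otherwise indicated, $C$ denotes a positive constant that depends only on the charge values and on $Z_*,Z^*$. It may change from line to line.

\subsection{Decoding methodology}

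We read the sites in order. The filter for site $i$ must suppress the later sites. It may respond very strongly to the earlier ones, since their charges are known by then.

\begin{lemma}
Suppose that each pass provides, for each $i$, a statistic of variance at most $s^2$ whose mean is within $g/4$ of $\sum_jc_{ij}q_j$. Suppose that the $c_{ij}$ are known and that
\begin{equation}
c_{ii}-B\sum_{j>i}|c_{ij}|\ge g>0. \label{margin}
\end{equation}
Then $C(1+s^2/g^2)\ln(2N/\delta)$ passes suffice to read any sequence with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
We use the standard median of means. Form $\lceil8\ln(2N/\delta)\rceil$ groups of $1+\lfloor64s^2/g^2\rfloor$ passes. By Chebyshev's inequality, a group average deviates from its mean by $g/4$ or more with probability at most $1/4$. By Hoeffding's inequality, the median of the averages does so with probability at most $\delta/N$. Hence all $N$ medians are accurate with probability at least $1-\delta$.

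On this event, suppose that $q_1,\dots,q_{i-1}$ have been found. Subtract $\sum_{j<i}c_{ij}q_j+\bar q\sum_{j>i}c_{ij}$ from the $i$th median, where $\bar q$ is the midpoint of the range of charges. The remainder differs from $c_{ii}q_i$ by less than $g/2+(B/2)\sum_{j>i}|c_{ij}|\le c_{ii}/2$. Dividing by $c_{ii}$ and rounding to the nearest allowed value gives $q_i$.
\end{proof}

\section{Results}

We first measure the difficulty of the problem for conventional methods. We then construct the filters, prove that their exponent has the best possible order, and bound its coefficient. The last subsection removes the control of the speed. Table~\ref{table} compares the methods.

\subsection{The raw signal and linear filters}

By Poisson summation, the oscillating part of the Coulomb potential of an infinite row of unit charges on the axis is $4\sum_{p\ge1}K_0(2\pi p\lambda)\cos2\pi pz$. An isolated ion on the axis gives a peak of height $1/\lambda$. The geometry of \citet{lansac} has $\lambda=1.25$, so the ratio of the two signals is $4\lambda K_0(2\pi\lambda)\simeq9\times10^{-4}$. The contrast that they observed would therefore remain for a perfectly straight chain.

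Linear filtering still leaves an exponential cost. Take the reference system with charges $0,1$ and $N\ge2L+1$, where $L=\lceil\lambda^2\rceil$. Suppose that the central charge $q_i$ is declared to be $1$ when the average of $\langle w,Y\rangle$ exceeds a threshold, and that the error probability is at most $1/4$ for every sequence. Let $u_j$ be the signal of a unit charge at site $j$, and $c_j=\langle w,u_j\rangle$. The gap between the two classes of sequences must exceed the standard deviation of the noise. For any $d_j$ with $|d_j|\le1$ and $d_i=1$, this gives
\[
\frac{\eta\|w\|}{\sqrt P}\le c_i-\sum_{j\ne i}|c_j|\le\sum_jd_jc_j\le\|w\|\,\Big\|\sum_jd_ju_j\Big\| .
\]
Choose $d_{i+j}=(-1)^j\binom{2L}{L+j}/\binom{2L}{L}$, so that $|\hat d(k)|\le(2L+1)\sin^{2L}(k/2)$. For $|k|\le\pi$ we have $\sin^{2L}(k/2)\le e^{-L(\pi-|k|)^2/4}$. It follows that $|\hat d(k)|e^{-\lambda'|k|}\le(2L+1)e^{1-\pi\lambda'}$ for all $k$ and all $0\le\lambda'\le\lambda$. Taking $\lambda'=(1-2\varepsilon)\lambda$ and using (\ref{Href}), we obtain
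\begin{equation}
P\ge\eta^2e^{(2\pi-o(1))\lambda}\qquad(\lambda\to\infty). \label{linear}
\end{equation}

Classical zero-forcing decision feedback cancels the later sites exactly. Its signal-to-noise ratio is proportional to the geometric mean of the spectrum $S(\theta)=\sum_pH(\theta+2\pi p)^2$ \citep{price}, which is $e^{-(\pi+o(1))\lambda}$ by (\ref{Href}). This only halves the exponent.

\subsection{Sequential reading of a fluctuating chain}

We call the chain \emph{$(Q,\mu)$-spread}, with $0<\mu\le1$, if the nominal azimuths of any $Q$ consecutive sites are at least $2\pi\mu/Q$ apart from one another. Every chain is $(1,1)$-spread. A helix with $Q$ sites per turn is $(Q,1)$-spread.

\begin{result}\label{upper}
Let the chain be $(Q,\mu)$-spread, with either $Q=1$ or $\nu+1\ge2\sqrt B\,Q/\mu$. Let $\nu$ be finite and $\chi>0$. Then any sequence can be read with probability at least $1-\delta$ from $C(1+\eta^2\chi^{-2}e^{CE})\ln(2N/\delta)$ passes, where
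\[
E=\sqrt{\lambda/Q}+(\sigma/Q)^{2/3}+\nu\gamma .
\]
\end{result}

For a ring sensor, $E=\sqrt\lambda+\sigma^{2/3}$ and no azimuthal order is needed. Fluctuations as large as $\sigma=\lambda^{3/4}$ leave the order of the exponent unchanged.

\begin{proof}
We make the response to site $j$ a product, $c_{ij}=F(\varphi_j-\varphi_i)\,c(j-i)$, with
\[
F(\varphi)=\left[\frac{\sin\frac{(\nu+1)\varphi}2}{(\nu+1)\sin\frac\varphi2}\right]^2,\qquad
c(t)=\left[\frac{\sin(a\sqrt t/4)}{a\sqrt t/4}\right]^4e^{-t^2/T^2},
\]
\[
a=9B^{1/4}Q^{-1/2},\qquad T^2=\lambda^{3/2}/a+6\sigma^2 .
\]
The Fej\'er kernel $F=\sum_{|n|\le\nu}F_ne^{in\varphi}$ has $F_n\ge0$ and $\sum F_n=1$. It suppresses the next $Q-1$ sites. The entire function $c$ suppresses all later ones, at the price of being large for some $t<0$. One-sided peaks of this kind were used in polynomial form by \citet{krasikov}. By (\ref{mean}), the real filter defined by
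\begin{equation}
\hat w_n(k)=F_n\,\hat c(k)\,e^{-in\varphi_i-ikz_i}\big/\,\overline{H_n(k)}, \label{filter}
\end{equation}
where $z_i$ is the nominal axial position of site $i$, has $\mathbb E\langle w,Y\rangle=\sum_jc_{ij}q_j$.

\emph{The margin.} Clearly $c_{ii}=1$. For $|\varphi|\le\pi$ we have $F\le\min\{1,\pi^2/((\nu+1)\varphi)^2\}$. Among the next $Q-1$ sites, the $l$th azimuth on either side of $\varphi_i$ is at least $2\pi\mu l/Q$ away from it. For $Q>1$, therefore,
\[
\sum_{0<j-i<Q}F(\varphi_j-\varphi_i)\le\frac{\pi^2Q^2}{12\mu^2(\nu+1)^2}\le\frac1{4B},
\]
and for $Q=1$ the sum is empty. For any other $Q$ consecutive sites, the same count applies once the nearest azimuth on each side is set aside. The sum of $F$ over them is thus at most $3$. Since $0\le c(t)\le256/(a^4t^2)$ for $t>0$,
\[
\sum_{j-i\ge Q}|c_{ij}|\le\sum_{l\ge1}\frac{768}{a^4Q^2l^2}=\frac{128\pi^2}{6561B}<\frac1{4B}.
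\]
Hence (\ref{margin}) holds with $g=1/2$.

\emph{The noise.} We use $|\sin\zeta/\zeta|\le e^{|\zeta|}$ and Young's inequality $a\sqrt{|t|}\le(a^2T)^{2/3}+|t|^2/2T^2$. For real $t,y$ they give
\[
|c(t+iy)|\le\exp\left[(a^2T)^{2/3}+\frac{3y^2-t^2}{2T^2}\right].
\]
Moving the Fourier integral to the line $y=-kT^2/3$, we find for real $k,k'$
\begin{equation}
|\hat c(k+ik')|\le\sqrt{2\pi}\,T\exp\left[(a^2T)^{2/3}-\frac{k^2T^2}6+\frac{k'^2T^2}2\right]. \label{chat}
\end{equation}
Insert (\ref{chat}) with $k'=0$ and (\ref{Hlow}) into (\ref{filter}). Using $\sigma^2\le T^2/6$ and $4\lambda|k|\le k^2T^2/12+48\lambda^2/T^2$, we obtain
\[
\|w\|^2\le C\chi^{-2}\,T\exp\left[2(a^2T)^{2/3}+48\lambda^2/T^2+2\nu(\gamma+1)\right].
\]
Our choice of $T$ gives $(a^2T)^{2/3}\le a\sqrt\lambda+(6a^4\sigma^2)^{1/3}$ and $\lambda^2/T^2\le a\sqrt\lambda$. Also $\ln T\le\frac32(a^2T)^{2/3}+\ln Q$ and $\ln Q\le\nu$. Thus $\|w\|^2\le C\chi^{-2}e^{CE}$, and the Lemma applies with $s=\eta\|w\|$.
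\end{proof}

Linear screening by the counterions can be included. A uniform inverse screening length $\kappa$ replaces $|k|$ inside the pore by $\sqrt{k^2+\kappa^2}\le|k|+\kappa$. The right side of (\ref{Hlow}) then loses at most a factor $e^{-2\kappa\lambda}$, so Result~\ref{upper} holds with $\kappa\lambda$ added to $E$.

\subsection{The limit for an arbitrary conformation}

We now bound the information that reaches the wall. We use the chain rule, Fano's inequality, and the bound $\frac12\ln\det(1+\Sigma)$ on the information carried by a signal of covariance $\Sigma$ in unit white Gaussian noise \citep{cover}.

\begin{result}\label{lower}
Consider a rigid chain of $N\ge\lambda$ sites at any positions with $r_j\le\rho\le\lambda/2$ and $|z_{j+1}-z_j|\le1$. Let the charges be independent and uniform, and put $A=\max\{1,\frac12\ln(P/\eta^2)\}$. The mutual information between the sequence and all $P$ records satisfies
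\[
\frac{\mathcal I}N\le\frac{CA^2}\lambda\left(1+\min\left\{\nu,\frac A\gamma\right\}\right).
\]
\end{result}

\begin{proof}
The averaged record is a sufficient statistic, and its noise intensity is at least $e^{-2A}$. Divide the chain into at most $5N/\lambda$ blocks of at most $\lceil\lambda/4\rceil$ consecutive sites. By independence, $\mathcal I$ is at most the sum over blocks of the information about one block when all the others are known. Fix a block and choose the origin so that $|z_j|\le\lambda/8$ within it. We show that its signals $u_j$ lie close to a subspace of small dimension.

By (\ref{bessel}), the Bessel ratio in (\ref{green}) is at most $e^{-\gamma|n|}$. It is also at most $I_n(x/2)/I_n(x)\le2e^{-x/2}$. Its square is at most the product of these two bounds. With (\ref{wall}), this gives $\|u_j\|^2\le C/\lambda$. It also shows that the recorded harmonics above $n_0=\min\{\nu,\lfloor2A/\gamma\rfloor\}$ contribute at most $Ce^{-2A}/\lambda$ to $\|u_j\|^2$.

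For $|n|\le n_0$, expand $I_n(|k|r_j)e^{-ikz_j}=|k|^{|n|}\sum_{p\ge0}e_pk^p$. The series of $I_n$ has nonnegative coefficients. Comparison with the majorant series at $6|k|/5$ therefore gives
\[
|k|^{|n|}\sum_{p\ge p_0}|e_p||k|^p\le(5/6)^{p_0}\,I_n(0.6x)\,e^{0.15x}.
\]
The geometric mean of the upper bounds in (\ref{bessel}) gives $I_n(0.6x)/I_n(x)\le C\,0.6^{|n|/2}e^{-0.2x}$. For $p_0=\lceil6A\rceil$, the terms $p\ge p_0$ thus also have total squared norm at most $Ce^{-2A}/\lambda$.

The remaining terms are combinations of the functions $Z_n|k|^{|n|}k^p/I_n(x)$ with $|n|\le n_0$ and $p<p_0$, which do not depend on $j$. Their real and imaginary parts in $(\varphi,z)$ space span a real subspace of dimension $d\le2p_0(2n_0+1)$. The covariance of the block signal has trace at most $C$. Its trace on the orthogonal complement of this subspace is at most $Ce^{-2A}$. The noise is independent on the two subspaces, so the information about the block is at most
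\[
\frac d2\ln(1+Ce^{2A})+C\le CA^2(1+n_0).
\]
Summation over the blocks completes the proof.
\end{proof}

Results~\ref{upper} and \ref{lower} match for every number of harmonics. Define
\begin{equation}
\Phi=\sqrt{\frac\lambda{\nu+1}}+\min\left\{\sqrt\lambda,\;(\gamma\lambda)^{1/3}\right\}. \label{law}
\end{equation}

\begin{result}\label{main}
Let $N\ge\lambda\ge C$. For every conformation allowed in Result~\ref{lower}, any method that misreads on average at most a quarter of the sites of a random sequence needs
\[
P\ge\eta^2e^{\Phi/C}.
\]
For the rigid helix of radius $\rho$ with $\varphi_j=2\pi\omega j$ and $\omega=(3-\sqrt5)/2$, every sequence can be read with probability at least $1-\delta$ from
\[
C(1+\eta^2e^{C\Phi})\ln(2N/\delta)\quad\text{passes.}
\]
\end{result}

\begin{proof}
Fano's inequality gives $\mathcal I/N\ge0.13$. Result~\ref{lower} then requires both $A^2(\nu+1)\ge\lambda/C$ and $A^2(1+A/\gamma)\ge\lambda/C$. The second condition gives $A\ge\sqrt\lambda/C$ if $A\le\gamma$, and $A\ge(\gamma\lambda)^{1/3}/C$ otherwise. Hence $A\ge\Phi/C$. This exceeds $1$ for large $\lambda$, so $P=\eta^2e^{2A}$.

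For the helix, let $j\ge1$ and let $p$ be the integer nearest to $j\omega$. The nonzero integer $p^2-3pj+j^2$ equals $(p-j\omega)(p-j\omega-j\sqrt5)$, so $|p-j\omega|\ge1/(3j)$. The helix is therefore $(Q,\frac13)$-spread for every $Q$. Apply Result~\ref{upper} using only the harmonics up to $\nu'$, with
\[
\nu'=\min\{\nu,\lfloor(\lambda/\gamma^2)^{1/3}\rfloor\},\qquad
Q=\max\{1,\lfloor(\nu'+1)/(6\sqrt B)\rfloor\}.
\]
Then $E\le C\sqrt{\lambda/(\nu'+1)}+\nu'\gamma$. The square root is the first term of (\ref{law}) if $\nu'=\nu$, and is at most the second term otherwise. If $\nu'\ge1$, then $\gamma\le\sqrt\lambda$, and $\nu'\gamma\le(\gamma\lambda)^{1/3}\le\sqrt\lambda$. Thus $E\le C\Phi$.
\end{proof}

For a chain of fixed radius, the optimal exponent falls from order $\sqrt\lambda$ for a ring to order $(\lambda\ln\lambda)^{1/3}$ for a sensor that resolves the azimuth. The mechanism is the selection rule of helical diffraction \citep{cochran}. A sequence modulation of wave number $\theta$ appears in harmonic $n$ at $k=\theta-2\pi\omega n$, modulo $2\pi$. The twist thus converts fine detail into long waves that reach the wall, much as structured illumination does in microscopy \citep{gustafsson}. By Result~\ref{upper}, the gain survives fluctuations with $\sigma\le\lambda^{3/4}Q^{1/4}$ and $\ln(1/\chi)=O(\Phi)$ on the harmonics used.

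\subsection{The coefficient for a ring sensor}

A different filter gives good numerical constants. It is a variant of the spectral factorization used by \citet{salz}. We add a factor $(1-\zeta)^2$, which lets us bound the interference for every sequence rather than in mean square.

\begin{result}\label{constant}
Consider the reference system as $\lambda\to\infty$.

(a) Fix $m>0$ with $e^m>1.61B\sqrt{1+(1+m)^2}$. Then every sequence can be read with probability at least $1-\delta$ from $C_m(1+\eta^2e^{\sqrt{8\pi m\lambda}})\ln(2N/\delta)$ passes.

(b) Let $N\ge\lambda^2$. If the expected fraction of misread sites of a random sequence tends to zero, then $\ln(P/\eta^2)\ge(1-o(1))\sqrt{8\pi\lambda\ln M}$.
\end{result}

One can take $m=3/2$ for two charge values and $m=3$ for four equally spaced values. In both cases the ratio of the two exponents is below $1.48$. For $M$ equally spaced values one can take $m=\ln M+\ln\ln M+O(1)$, so the ratio tends to $1$ as $M\to\infty$.

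\begin{proof}
(a) Put $A=\sqrt{2\pi m\lambda}$ and $\theta_0=A/\lambda$, and suppose $\theta_0\le\pi$. On $[-\pi,\pi]$ let $\psi(\theta)=(A-\lambda|\theta|)_+$, with Fourier coefficients $\psi_l$. Then $\psi_0=m$ and $\psi_l=O(l^{-2})$. With $\zeta=e^{i\theta}$, the function $\Lambda(\zeta)=m+2\sum_{l\ge1}\psi_l\zeta^l$ has real part $\psi$. Define
\[
\hat c(\theta)=e^{-m}(1-\zeta)^2\left[e^{\Lambda(\zeta)}-e^{-\Lambda(1/\zeta)}\right]
\]
for $|\theta|\le\pi$, and $\hat c=0$ elsewhere. The bracket has modulus $2\sinh\psi$, which vanishes for $|\theta|\ge\theta_0$. By (\ref{Href}), the filter (\ref{filter}) with $F=1$ satisfies
\begin{equation}
\|w\|\le Z_*^{-1}(1+A)\,\theta_0^2\sqrt{\theta_0/\pi}\;e^{A-m}\le C_me^A. \label{gain}
\end{equation}

Write $D(\zeta)=(1-\zeta)^2e^{-\Lambda(\zeta)}=\sum_{l\ge0}D_l\zeta^l$. The response $c(j)$ is the coefficient of $\zeta^{-j}$ in $\hat c$. The first term of $\hat c$ is $1$ plus positive powers of $\zeta$, and the second is $-e^{-m}\zeta^2D(1/\zeta)$. Hence $c(j)=\delta_{j0}-e^{-m}D_{j+2}$ for $j\ge0$. The left side of (\ref{margin}) is therefore at least $1-Be^{-m}\sum_{l\ge2}|D_l|$. By the Cauchy--Schwarz inequality,
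\[
\sum_{l\ge2}|D_l|\le\sqrt{\pi^2/6-1}\;\|D'\|_2,
\]
where $\|\cdot\|_2$ is the root mean square on the circle.

Let $b_l=l\psi_l$ and $\beta_l=b_{l+1}-2b_l+b_{l-1}$. Both sequences are odd in $l$. Differentiation gives
\[
D'=-2e^{-\Lambda}\Big[1+\psi_1-\zeta+\sum_{l\ge1}\beta_l\zeta^l\Big].
\]
Here $|e^{-\Lambda}|\le1$ and $|\psi_1|\le m$. By Parseval's identity,
\[
\sum_{l\ge1}\beta_l^2=\frac1{4\pi}\int(2\sin\tfrac\theta2)^4\,\psi'^2\,d\theta
\le\frac{\lambda^2\theta_0^5}{10\pi}=\frac{2\pi}5m^2\theta_0 .
\]
Since $2\sqrt{\pi^2/6-1}<1.61$, we may take
\begin{equation}
g=1-1.61\,Be^{-m}\sqrt{(1+m)^2+\big(1+m\sqrt{2\pi\theta_0/5}\,\big)^2}. \label{g}
\end{equation}
This has a positive limit as $\lambda\to\infty$, and the Lemma proves (a).

(b) Suppose that $P\le\eta^2e^{2\alpha\sqrt\lambda}$ for a fixed $\alpha>0$ along a sequence of values of $\lambda$. Put $\beta=B^2e^{2\alpha\sqrt\lambda}$. The Gram matrix of the signals $u_j$ is the $N\times N$ Toeplitz matrix $\mathsf T(S)$ with symbol $S$. Hence $2\mathcal I\le\ln\det(1+\beta\mathsf T(S))$.

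Deleting the part of $S$ on $|\theta|<\beta^{-2}$ lowers this logarithm by at most the trace of the deleted matrix, which is $o(N)$ by (\ref{Href}). On the rest of the circle, $1+\beta S\le e^f$, where
\[
f=\ln\big(1+e^{2A'-2\lambda'|\theta|}\big),\qquad
\lambda'=(1-\varepsilon)\lambda,\qquad A'=\alpha\sqrt\lambda+O(\ln\lambda).
\]
For a real Lipschitz function $f$ on the circle, $\ln\det\mathsf T(e^f)-Nf_0$ increases with $N$ to the limit $\sum_{l\ge1}l|f_l|^2$. This is the strong Szeg\H o theorem \citep[Chapter 6]{simon}. Here the limit is at most $\|f\|_2\|f'\|_2=O(\lambda^{3/2})=o(N)$. The inequality $\ln(1+e^y)\le y_++e^{-|y|}$ gives $f_0\le(A'^2+1)/(\pi\lambda')$. Therefore
\[
\frac{\mathcal I}N\le\frac{\alpha^2}{2\pi(1-\varepsilon)}+o(1).
\]
Fano's inequality requires $\mathcal I/N\to\ln M$. Letting $\varepsilon\to0$ gives $\alpha^2\ge2\pi\ln M$.
\end{proof}

Equations (\ref{gain}) and (\ref{g}) also hold at finite $\lambda$. For two charge values, the Coulomb potential, $\lambda=10$ and $m=3$, they give $g>0.49$ and a noise amplification $\|w\|<10^6$. The corresponding scale for a linear filter is $e^{\pi\lambda}\simeq4\times10^{13}$.

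\subsection{Free translocation}

Finally, let a straight chain on the axis drift and diffuse through a metallic ring gate. Time is measured in units of the drift time per site. The position of the sensor along the chain is $s(t)=t+\sqrt\Delta\,W(t)$, where $W$ is an unobserved standard Brownian motion and $0<\Delta\le1$ is known. The unknown charges are at $z_j=L+j$, behind a leader whose charges are zero. The record is $Y(t)=V(s(t))$ plus centered noise obeying (\ref{noise}), where $V(s)=\sum_jq_ju(s-z_j)$ and $\hat u=1/I_0(\lambda k)$.

\begin{result}\label{free}
Put $\Gamma=\sqrt\lambda+(\Delta N)^{1/3}$ and $L=C_1\Gamma^2$, with $C_1$ a sufficiently large constant. Then any sequence can be read with probability at least $1-\delta$ from $(1+\eta^2)e^{C\Gamma}\ln(2N/\delta)$ passes.
\end{result}

\begin{proof}
The uncertainty in position grows with time. We first resample the record to make it uniform. Put $t_*=N+2L$ and $\sigma^2=\Delta t_*$. For $0<z<t_*$ let $\ell=t_*-z$, let $f_\ell$ be the density of the first time $\tau_\ell$ at which $s$ reaches $\ell$, and define
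\[
\tilde Y(z)=\int_0^{t_*}f_\ell(\tau)\,Y(t_*-\tau)\,d\tau .
\]
By the strong Markov property, $\mathbb E\tilde Y(z)=\mathbb E[V(s(t_*)-\ell);\,\tau_\ell\le t_*]$. The variable $s(t_*)-\ell$ is Gaussian with mean $z$ and variance $\sigma^2$, and it is negative when $\tau_\ell>t_*$. Moreover $|V|\le C$, because $u\ge0$ by the maximum principle and $\sum_{j\in\mathbb Z}u(s-j)\le\sum_p1/I_0(2\pi p\lambda)$. Thus $\mathbb E\tilde Y(z)$ differs from the mean record (\ref{mean}) with axial variance $\sigma^2$ by at most $Ce^{-z^2/2\sigma^2}$.

Take the filter (\ref{filter}) for this $\sigma$, with $\nu=0$ and $Q=1$. For $C_1\ge2$ we have $E=\sqrt\lambda+\sigma^{2/3}\le3C_1^{1/3}\Gamma$ and $T^2\le6E^3$. The transform of the filter is entire, since $1/H_0=I_0(\lambda k)e^{\sigma^2k^2/2}$. Use $|I_0(\lambda(k+ik'))|\le e^{\lambda|k|}$ and (\ref{chat}), and invert the transform along $k'=(z-z_i)/T^2$. This gives
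\[
|w(z)|\le e^{CE}e^{-(z-z_i)^2/2T^2},
\]
with $C$ independent of $C_1$.

Our statistic is the integral of $w\tilde Y$ over $|z-z_i|\le L/2$, where both $z$ and $\ell$ are at least $L/2\ge1$. Its mean differs from $\sum_jc_{ij}q_j$ by at most
\[
\exp\left(CE-L^2/8T^2\right)\le\exp\left[(3CC_1^{1/3}-C_1/1296)\,\Gamma\right].
\]
We fix $C_1$ so large that this is below $g/4=1/8$.

It remains to bound the variance. The motion contributes a term of modulus at most $C\int|w|\le e^{C\Gamma}$. For the noise, write the statistic as $\int\tilde wY\,dt$, so that $\int|\tilde w|\le\int|w|$. The first-passage density $f_\ell(\tau)$ is $\ell/\tau$ times the density of $s(\tau)$ at $\ell$. Hence
\[
\int_1^\infty f_\ell(\tau)\,d\ell
\le\frac{\min\{\mathbb E|s(\tau)|,\,\mathbb E\,s(\tau)^2\}}\tau
\le\min\{1+\sqrt{\Delta/\tau},\,\tau+\Delta\}\le2 .
\]
It follows that $\sup|\tilde w|\le2\sup|w|$, and so $\|\tilde w\|^2\le e^{C\Gamma}$. The Lemma completes the proof.
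\end{proof}

The square-root exponent therefore needs no control of the speed when $N\le\lambda^{3/2}/\Delta$. The term $N^{1/3}$ is the counterpart of the bound for recovering a string from the mean of its randomly deleted copies \citep{de,nazarov}. Higher-order statistics do much better in that problem \citep{burudgunte}, and we do not claim that this term is optimal.

\begin{table}[htb]
\centering
\caption{Leading behavior of $\ln P$ at large $\lambda$, for a rigid chain moving at controlled speed and a fixed noise level. Terms of order $\ln\ln N$ are omitted.}
\label{table}
\begin{tabular}{|l|l|c|}\hline\hline
Sensor and chain & Method & $\ln P$\\\hline
Ring, straight & Linear filter, Eq.~(\ref{linear}) & at least $2\pi\lambda$\\
Ring, straight & Zero-forcing feedback & $\pi\lambda$\\
Ring, straight, 2 values & Optimal, Result~\ref{constant} & $4.17\sqrt\lambda$ to $6.14\sqrt\lambda$\\
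Ring, straight, values $0,1,2,3$ & Optimal, Result~\ref{constant} & $5.90\sqrt\lambda$ to $8.69\sqrt\lambda$\\
Whole wall, fixed helix & Optimal, Result~\ref{main} & order $(\lambda\ln\lambda)^{1/3}$\\\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}

Within linear electrostatics, close spacing, chain fluctuations and counterion noise do not prevent the identification of individual charges from the pore wall. Because the charges take discrete values, they can be recovered in order from the long-wavelength part of the signal. For a rigid chain in the best conformation, the logarithm of the necessary number of passes has the order $\Phi$ of Eq.~(\ref{law}). This is the square root of the pore radius for a ring sensor, and essentially its cube root when the azimuth is resolved. The outputs of sensors placed around a pore should therefore be recorded separately.

These results have limits. The decoders need an accurate calibration of the mean response, since systematic errors are amplified in the same way as noise. We have neglected the ends of the pore and any nonlinear response of the counterions to the sequence. The cube-root law requires azimuthal order, and its constants are far from optimized. Result~\ref{upper} applies at the value $\lambda=1.25$ of \citet{lansac}, but the gain over classical methods appears only in wider pores, where the absolute cost is still high.

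Three questions remain open. The first is whether the lower coefficient $\sqrt{8\pi\ln M}$ is attained for random sequences at fixed $M$. The second is whether the fluctuations of a flexible chain carry enough information to beat the limit for rigid chains. The third is the true dependence on $N$ in free translocation.

\end{document}
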